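\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\widetilde{O}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\im}{Im}

\title{Convex Polygon Containment:\\ A Simpler Route to Near Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of finding the largest similar copy of a convex $k$-gon $P$ that fits in a convex $n$-gon $Q$. Chan and Hair (2024) solved it in $O(n\polylog n)$ time for $k=3$, and in $O(k^{O(1/\eps)}n^{1+\eps})$ time for general $k\le n$. We give a short proof of a stronger statement: a single deterministic algorithm takes $O(k^4n\polylog n)$ time for all $k\le n$, with no general position assumption.

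The simplification comes from sorting by rotation angle. For all but finitely many angles, a triangle has at most one copy inscribed in $Q$, so the information for different triples of vertices of $P$ can be combined by merging sorted lists. The same argument removes a logarithmic factor from Chan and Hair's bound on the number of copies with 4 vertices on the boundary of $Q$.
\end{abstract}

\section{Introduction}

Fitting one shape into another is a classical task in computational geometry. This paper concerns the version in which both shapes are convex and rotation is allowed:

\begin{problem}\label{prob}
Let $P$ be a convex $k$-gon and $Q$ a convex $n$-gon in the plane. Among all translated, rotated, and scaled copies of $P$ contained in $Q$, find a largest one.
\end{problem}

A solution also yields a congruent copy of $P$ in $Q$ whenever there is one, by shrinking. The earlier work most relevant to us is as follows.

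\begin{enumerate}
\item Chazelle~\cite{Chazelle} found a congruent copy in $O(kn^2)$ time. For Problem~\ref{prob}, Sharir and Toledo~\cite{ST} obtained $O(n^2\log^2 n)$ time when $k=3$. Agarwal, Amenta, and Sharir~\cite{AAS} obtained $O(kn^2\log n)$ time in general, by building the 4-dimensional polytope of all copies that fit.

\item Chan and Hair~\cite{CH} achieved $O(n\polylog n)$ time for $k=3$, and $O(k^{O(1/\eps)}n^{1+\eps})$ time for $k\le n$ and any $\eps>0$. They use separate algorithms for optimal copies with 2, 3, and 4 vertices on $\partial Q$. They also show that, in general position, there are only $O(k^4n\log^2n)$ copies of the last kind.

\item For a triangle in general position, Choi and Choi~\cite{CC} recently studied the curve traced by the largest copy as the angle varies. By analyzing the transitions among ten types of motion, they split it into $O(n)$ planar convex chains and segments in $O(n\log n)$ time. The time bound they state for Problem~\ref{prob} depends on the number of vertices of this curve, which can be quadratic.
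\end{enumerate}

\paragraph{New results.}
We solve Problem~\ref{prob} deterministically in $\OO(k^4n)$ time, where $\OO$ hides factors polylogarithmic in $kn$ (Theorem~\ref{thm:main}). This implies both time bounds of Chan and Hair, since $\polylog n\le 2^{O(1/\eps)}n^\eps$ for $0<\eps\le1$. It also replaces $n^{\eps}$ by $\polylog n$ for every constant $k$. As a by-product, their combinatorial bound improves to $O(k^4n\log n)$ (Corollary~\ref{cor:count}).

\paragraph{New approach.}
We cover the candidate solutions by $\OO(k^4n)$ paths called \emph{tracks}. A track may have many vertices, but it is an affine image of a piece of $\partial Q$, so it has a constant-size description.

\begin{itemize}
\item {\bf 3-Contact Case.} The copies of a triangle inscribed in $Q$ lie on $O(n\log n)$ tracks. There is at most one copy per angle, so the tracks form a list sorted by angle.
\item {\bf 4-Contact Case.} Merging these lists reveals where a fourth vertex of $P$ enters or leaves $Q$. We cut the tracks there and keep the pieces along which all of $P$ fits.
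\item {\bf 2-Contact Case.} The two contact points must be antipodal, which leaves only $O(k^2n)$ straight tracks.
\end{itemize}

\noindent
One search over all tracks then finishes the job. The statements above may fail at finitely many angles, but a continuity argument lets us ignore those angles. This is how we dispose of degeneracies.

Three ideas come from Chan and Hair: splitting by slope to obtain monotonicity (our Lemma~\ref{lem:cover} condenses their Pairing Lemma and their recursion for $k=3$), studying a quadrilateral through its four triangles, and searching with ellipses. Tracks sorted by angle are close to the chains of Choi and Choi. No result of either paper is assumed.

The new step is to merge by angle, and to use the 4-contact copies to reduce general $k$ to triangles. This eliminates several parts of the proof in~\cite{CH}: the $n^\eps$-way recursion on clipped arcs for $k>3$, the refinement to increasing pairings and the case analysis built on it, and the multi-level range searching. Antipodality replaces their two recursions for the 2-contact case.

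\paragraph{Preliminaries.}
Identify the plane with $\C$. A \emph{placement} is a map $\varphi(z)=az+b$, viewed as a point $(a,b)$ of $\C^2=\R^4$, as in~\cite{AAS,Baird}. For fixed $p$, the point $\varphi(p)$ depends linearly on $\varphi$. The \emph{scale} of $\varphi$ is $|a|$, and if $a\ne0$, its \emph{angle} is $\arg a$. We call $\varphi$ \emph{feasible} if $\varphi(P)\subseteq Q$. The feasible placements form a bounded convex polytope.

After merging collinear edges, neither polygon has three collinear vertices. A \emph{triangle} always means a set of three vertices of $P$. A placement \emph{inscribes} a set of vertices of $P$ if it has $a\neq0$ and maps all of them to $\partial Q$; it need not be feasible. A \emph{pin} on a vertex $p$ of $P$ is a condition $\varphi(p)\in e$, where $e$ is a closed edge of $Q$.

A \emph{chain} is the graph of a convex or concave piecewise linear function on a closed interval. We choose the axes so that $Q$ has no vertical edge; then $\partial Q$ consists of an upper and a lower chain. A chain meets a closed halfplane in at most two subchains, which can be found by binary search.

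A \emph{track} is a polygonal path $A(\Gamma)$, where $A:\R^2\to\R^4$ is an injective affine map and $\Gamma$ is a subchain of the upper or lower chain of $Q$. The endpoints of $\Gamma$ need not be vertices. We store only $A$ and these endpoints. Any segment or point in $\R^4$ is a track (take $\Gamma$ within one edge). Cutting a track by a hyperplane takes $O(\log n)$ time and gives $O(1)$ tracks.

We work in the real RAM with roots of constant-degree polynomials. Angles are stored as direction vectors.

\section{3-Contact Case}

In this section we fix a triangle $T=\{p_1,p_2,p_3\}$ and describe the placements that inscribe it. The other vertices of $P$ play no role yet.

\subsection{Covering by Pairs of Pins}

The following lemma contains the only recursion needed to construct the tracks.

\begin{lemma}\label{lem:cover} \emph{(Covering Lemma)}\ \
In $\OO(n)$ time, we can list $O(n\log n)$ pairs of pins, each pair on two different vertices of $T$, such that every placement inscribing $T$ satisfies both pins of some pair.
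\end{lemma}

\begin{proof}
Let $w_1=p_2-p_3$, $w_2=p_3-p_1$, and $w_3=p_1-p_2$. Every placement satisfies
\[ w_1\varphi(p_1)+w_2\varphi(p_2)+w_3\varphi(p_3)=0. \]
Take axes in which none of the convex polygons $w_iQ$ has a vertical edge, and split each boundary into two chains. It suffices to solve 8 instances of the following problem:
\begin{quote}
Given chains $C_1,C_2,C_3$ with $m$ edges in total, list pairs of edges from different chains so that whenever points $q_i\in C_i$ satisfy $q_1+q_2+q_3=0$, some listed pair $e\subseteq C_i$, $e'\subseteq C_j$ has $q_i\in e$ and $q_j\in e'$.
\end{quote}

If a chain is empty, there is nothing to do. Otherwise let $\mu$ be the median of the $m$ slopes, and apply the shear $(x,y)\mapsto(x,y-\mu x)$, which preserves the equation. Each chain now consists of a strictly rising subchain, a strictly falling subchain (either may be empty), and at most one horizontal edge. Pair each horizontal edge with all edges of the other two chains. Then try each way of choosing the rising or the falling subchain of every $C_i$.

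\begin{itemize}
\item Case 1: all three rise, or all three fall. These two subproblems have at most $m/2$ edges each, and we recurse.

\item Case 2: two rise and one falls, or vice versa. By symmetry, the subchains are graphs of increasing functions $f_1,f_2$ and a decreasing function $f_3$. Extend $f_3$ to $\R$ by prolonging its first and last edges. The $x$-coordinates of $q_1$ and $q_2$ form a zero of
\[ F(x_1,x_2)=f_1(x_1)+f_2(x_2)+f_3(-x_1-x_2), \]
which is strictly increasing in both variables. The pairs of edges of the first two subchains are the cells of a grid in the $(x_1,x_2)$-plane. A cell containing a zero has $F\le0$ at its lower left corner and $F\ge0$ at its upper right corner. On each diagonal of cells $(i,j),(i+1,j+1),\ldots$, at most two cells pass this test, and binary search finds them. We list these cells for all $O(m)$ diagonals.
\end{itemize}

\noindent
Apart from the two recursive calls, we list $O(m)$ pairs in $\OO(m)$ time. The totals are $O(m\log m)$ pairs and $\OO(m)$ time.
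\end{proof}

\subsection{One Placement per Angle}

Call an angle \emph{critical} for $T$ if rotating $T$ by it makes a side of $T$ parallel to an edge of $Q$. There are at most $6n$ critical angles, and they come in opposite pairs. The next lemma is a form of the classical fact that two homothets of a convex curve cross at most twice (see~\cite[Section~3]{MSW}).

\begin{lemma}\label{lem:unique} \emph{(Uniqueness Lemma)}
\begin{enumerate}
\item[(i)] If two different placements with the same angle inscribe $T$, then there is a side of $T$ that both map into the same edge of $Q$. In particular, the angle is critical.
\item[(ii)] Any convex set of placements that inscribe $T$ and have noncritical angles lies on a line.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y_1y_2y_3$ and $z_1z_2z_3$ be the two images of $T$. Suppose that no two corresponding sides are collinear. Write each image as an intersection of three halfplanes. For each side, one image has the strictly larger halfplane, so one image has it for at least two sides. Say that $y_1y_2y_3$ has it for both sides at $y_1$. Then
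\[ y_1=z_1-s(z_2-z_1)-t(z_3-z_1)\qquad\mbox{for some $s,t>0$.} \]
So $z_1$ is interior to the convex hull of $y_1,z_2,z_3\in Q$, contradicting $z_1\in\partial Q$.

Hence two corresponding sides lie on one line. They have the same direction and are not equal, so the line contains at least three points of $\partial Q$. It therefore meets $Q$ in an edge.

(ii) Otherwise, take a relative interior point $(a_0,b_0)$ of the set. The hyperplane $\im(a/a_0)=0$ contains other points of the set arbitrarily close to it. These have the same angle, contradicting~(i).
\end{proof}

For noncritical $\theta$, we may thus write $\varphi_T(\theta)$ for the placement with angle $\theta$ that inscribes $T$, if there is one.

\subsection{Sorting by Angle}

We now combine the two lemmas to describe $\varphi_T$.

\begin{lemma}\label{lem:sort}
In $\OO(n)$ time, we can compute $O(n\log n)$ angles, called the \emph{breakpoints} of $T$ and including all critical angles, such that each open interval $J$ between consecutive breakpoints is of one of two kinds:
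\begin{itemize}
\item \emph{inactive}: $\varphi_T(\theta)$ exists for no $\theta\in J$;
\item \emph{active}: as $\theta$ runs through $J$, the placement $\varphi_T(\theta)$ exists, continuously traverses a track (without its endpoints), and satisfies fixed pins on two different vertices of $T$.
\end{itemize}
We also obtain the track and the two pins of every active interval.
\end{lemma}

\begin{proof}
We first cover all placements $\varphi_T(\theta)$ by tracks along which $T$ stays on $\partial Q$. Consider a pair from Lemma~\ref{lem:cover}, say $\varphi(p_1)\in e$ and $\varphi(p_2)\in e'$. We may assume $e\ne e'$, since otherwise the angle is critical. The placements satisfying both pins form a parallelogram $R\subset\R^4$, affinely equivalent to $e\times e'$. We want the part of $R$ that the linear map $L(\varphi)=\varphi(p_3)$ sends to $\partial Q$.

\begin{itemize}
\item If $L$ is injective on $R$, the parallelogram $L(R)$ meets the two chains of $Q$ in $O(1)$ subchains. Their preimages in $R$ are tracks.
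\item Otherwise $L(R)$ is a segment, which meets $\partial Q$ in at most two points or in a subsegment. The preimages in $R$ are at most two convex polygons of constant size, possibly degenerate. By Lemma~\ref{lem:unique}(ii), no placement with a noncritical angle is interior to a 2-dimensional one. So we take their sides as tracks.
\end{itemize}

\noindent
This gives $O(n\log n)$ tracks, in $O(\log n)$ time per pair.

Next, delete from each track the straight pieces that contain a placement with $a=0$. There are at most two, because $e$ and $e'$ share at most one point. Every angle on such a piece occurs infinitely often, so it is critical. Also cut the tracks by the hyperplane $\im a=0$. Along each resulting track, the angle is a continuous function with values in $[0,\pi]$ or in $[\pi,2\pi]$. By Lemma~\ref{lem:unique}(i), it repeats only finitely many values, so it is monotone.

Let the breakpoints be the critical angles and the angles of the endpoints of all tracks. The range of angles of a track then either contains $J$ or misses $J$. A sweep selects for each $J$ a track whose range contains it, if there is one. By uniqueness, this track contains $\varphi_T(\theta)$ for all $\theta\in J$. The angle is strictly monotone on that portion, so $\varphi_T$ is continuous on $J$. Binary search finds the ends of the portion.
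\end{proof}

\section{4-Contact Case}

As we move along a track, another vertex of $P$ can enter or leave $Q$ only at a placement that inscribes four vertices. The sorted lists let us find these placements directly.

\subsection{Merging Four Triangles}

\begin{lemma}\label{lem:merge}
Let $V$ be a set of four vertices of $P$. Merge the breakpoints of the four triangles in $V$, and let $J$ be one of the resulting open intervals. The placements with angle in $J$ that inscribe $V$ form at most two points or one (not necessarily closed) segment. Given the output of Lemma~\ref{lem:sort}, they can be found in $O(\log n)$ time.
\end{lemma}

\begin{proof}
Such a placement inscribes all four triangles. So we may assume that all four are active on $J$, and the placement must satisfy all their pins. Take one pin, on a vertex $p$. The triangle $V\setminus\{p\}$ supplies pins on two further vertices.

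Let $S$ be the set of placements that have angle in $J$ and satisfy these three pins. Since $J$ has length at most $\pi$, the set $S$ is convex and is defined by $O(1)$ linear constraints. By Lemma~\ref{lem:unique}(ii), applied to the three pinned vertices, $S$ lies on a line. The position of the fourth vertex is an affine function on this line. It therefore lies on $\partial Q$ at no more than two points or along one interval, and binary search finds them.
\end{proof}

\subsection{Generalizing to All $k$}

We can now discard the infeasible parts of the tracks, one vertex of $P$ at a time.

\begin{lemma}\label{lem:feasible}
In $\OO(k^4n)$ time, we can compute $O(k^4n\log n)$ tracks of feasible placements such that, apart from finitely many angles, every feasible placement that inscribes a triangle lies on one of them.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sort} to all triangles. Fix a triangle $T$ and a vertex $p\notin T$, and apply Lemma~\ref{lem:merge} to $T\cup\{p\}$. Cut each merged interval at the angles of the points found, or of the ends of the segment found. Consider one of the $O(n\log n)$ resulting open intervals on which $T$ is active. The image of $p$ under $\varphi_T(\theta)$ moves continuously, and it lies on $\partial Q$ either always or never. Hence it lies in $Q$ either always or never. Testing one angle tells us which, and we keep the interval in the first case.

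By sorting, intersect the active intervals of $T$ with the kept sets of all $p\notin T$. (For $k=3$ there is nothing to do.) This leaves $O(kn\log n)$ intervals. Over each of them, $\varphi_T$ traverses part of a track and is feasible. We output the closure of that part, which is still feasible. Repeat for all $O(k^3)$ triangles $T$.
\end{proof}

Lemma~\ref{lem:merge} also gives the combinatorial bound, which the algorithm does not need. The hypothesis below excludes the infinite families that are ruled out in~\cite{CH} by general position.

\begin{corollary}\label{cor:count}
If only finitely many placements inscribe four vertices of $P$, then their number is $O(k^4n\log n)$.
\end{corollary}

\begin{proof}
Fix a set $V$ of four vertices. By Lemma~\ref{lem:merge}, each of the $O(n\log n)$ merged intervals contributes at most two placements. We claim that each breakpoint contributes at most one.

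Suppose that two different placements with the same angle inscribe $V$. Call a pair in $V$ \emph{flush} if both placements map it into the same edge of $Q$. By Lemma~\ref{lem:unique}(i), every triangle in $V$ contains a flush pair. Some $p\in V$ is in no flush pair, for otherwise all convex combinations of the two placements would inscribe $V$. The three triangles containing $p$ now show that all sides of $V\setminus\{p\}$ are flush. The two images of this triangle are thus bounded by the same three lines, so the placements coincide, a contradiction.
\end{proof}

\section{2-Contact Case}

Let $\lambda(\theta)$ be the largest scale of a feasible placement with angle $\theta$. The feasible placements project to a convex polygon in the $a$-plane with $0$ in its interior, and $\lambda$ describes its boundary in polar coordinates. So $\lambda$ is positive and continuous. It remains to handle the angles at which $\lambda$ is attained with fewer than three contacts.

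Two points of $\partial Q$ are \emph{antipodal} if they lie on two different parallel supporting lines. There are $O(n)$ antipodal pairs of vertices, and they can be listed in $O(n)$ time~\cite{PS}.

\begin{lemma}\label{lem:two}
In $\OO(k^3n)$ time, we can compute $O(k^2n)$ segments of feasible placements with the following property: for every $\theta$, some feasible placement with angle $\theta$ and scale $\lambda(\theta)$ inscribes a triangle or lies on one of the segments.
\end{lemma}

\begin{proof}
Take each ordered pair $p,p'$ of distinct vertices of $P$, each ordered antipodal pair $v,v'$ of vertices of $Q$, and each edge $e$ at $v'$. The placements with $\varphi(p)=v$ and $\varphi(p')\in e$ form a segment. We output its feasible part, found by $O(1)$ binary searches for each vertex of $P$.

For fixed $\theta$, maximizing the scale is a linear program in 3 variables. At an optimal vertex $\varphi$ of this program, at least three pins are satisfied. Suppose that $\varphi$ inscribes no triangle. A point lies on at most two edges, so exactly two vertices $p,p'$ touch $\partial Q$, and one of them, say $p$, is at a vertex $v$ of $Q$.

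No direction points into the interior of $Q$ from both $v$ and $\varphi(p')$, for otherwise we could translate $\varphi(P)$ off the boundary and enlarge it. The two open cones of inward directions are therefore separated by a line, which means that $v$ and $\varphi(p')$ are antipodal. An edge containing $\varphi(p')$ then has an endpoint antipodal to $v$, so $\varphi$ is on one of our segments.
\end{proof}

\section{Searching the Tracks}

The tracks may have quadratically many vertices in total, so we cannot inspect them all. We use two standard tools.

\begin{itemize}
\item {\bf Lower envelopes}~\cite{SA}. Take $N$ continuous functions, each defined on an interval. Suppose that any two agree at no more than 4 points, or else agree wherever both are defined. Then their pointwise minimum, with ties broken by index, has $O(N\log N)$ pieces.

\item {\bf Parametric search}~\cite{Megiddo}. Suppose that an algorithm compares any given $\rho>\rho_0$ with an unknown $\rho^*\ge\rho_0$ in time $t$. Suppose also that it uses $\rho$ only to test signs of constant-degree polynomials, in $r$ batches, each determined by the outcomes of the earlier batches. Then $\rho^*$ can be computed in $O(rt\log t)$ time.
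\end{itemize}

\begin{lemma}\label{lem:search}
Given $N$ tracks, we can find a placement of maximum scale on them in $O((N+n)\polylog(N+n))$ time.
\end{lemma}

\begin{proof}
By symmetry, consider only tracks $A(\Gamma)$ with $\Gamma$ on the upper chain of $Q$. Let $\rho^*$ be the maximum scale, and let $\rho_0$ be the maximum scale at an endpoint of a track.

For a track $A(\Gamma)$, let $g(x,y)$ be the scale of $A(x,y)$. This is the norm of an affine function, so it is convex, and its maximum on $\Gamma$ is attained at an endpoint or at a vertex of $Q$. If $g$ does not depend on $y$, or if $\Gamma$ is a single point, the maximum is at an endpoint and we drop the track.

Let $\rho>\rho_0$. For each remaining track, the region $g\le\rho$ is an ellipse or a nonvertical strip. Its interior contains the chord joining the endpoints of $\Gamma$. Let $h$ be the function whose graph is the upper boundary of the region, restricted to the $x$-range of $\Gamma$. Since $\Gamma$ lies on or above its chord,
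\[ g(x,y)-\rho\quad\mbox{has the same sign as}\quad y-h(x)\qquad\mbox{for all $(x,y)\in\Gamma$.} \]
We therefore compare the vertices of the upper chain with the lower envelope of all the functions $h$, wherever it is defined. If some vertex is above the envelope, then $\rho<\rho^*$. If none is above but one is on it, then $\rho=\rho^*$, and that vertex and its piece of the envelope give an optimal placement. Otherwise $\rho>\rho^*$.

The graphs are upper arcs of ellipses or segments, so the envelope bound applies. We build the envelope by $O(\log N)$ rounds of pairwise merging. To merge two envelopes, interleave the endpoints of their pieces by simultaneous binary searches, and then compare the two functions over each resulting interval. The vertices of $Q$ are located in the final envelope in the same way. This takes near-linear time and $O(\log^2(N+n))$ batches of comparisons. Each comparison involves $O(1)$ tracks and vertices, so it is decided by the signs of $O(1)$ constant-degree polynomials in $\rho$.

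Parametric search now gives $\rho^*$. If $\rho^*=\rho_0$, we return an endpoint. Otherwise we run the comparison once more with $\rho=\rho^*$.
\end{proof}

The main theorem follows.

\begin{theorem}\label{thm:main}
For any convex $k$-gon $P$ and convex $n$-gon $Q$, a largest similar copy of $P$ contained in $Q$ can be found deterministically in $\OO(k^4n)$ time.
\end{theorem}

\begin{proof}
Let $U$ be the union of the $O(k^4n\log n)$ tracks and segments from Lemmas~\ref{lem:feasible} and~\ref{lem:two}. It is a compact set of feasible placements. For all but finitely many $\theta$, it contains a placement of scale $\lambda(\theta)$. Since $\lambda$ is continuous, the maximum scale on $U$ equals $\max_\theta\lambda(\theta)$. Lemma~\ref{lem:search} finds a placement attaining it.
\end{proof}

\section{Final Remarks}

We have made no attempt to optimize the logarithmic factors. The factor $k^4$ arises from testing every triangle against every other vertex, although for each angle only the copy of scale $\lambda(\theta)$ matters. Following that copy directly, as Choi and Choi~\cite{CC} do for $k=3$, might reduce this factor. Chan and Hair~\cite{CH} ask whether $O(kn^{1+\eps})$ time is possible, and whether the number of feasible 4-contact placements is $\OO(kn)$. Our argument does not settle either question.

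\end{document}
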